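# Closed hyperexponential forms of arbitrary degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assuming Schanuel's conjecture, Combot proved that a closed 1-form with a transcendental hyperexponential factor is exact up to the pull-back of a form in one variable. We prove an unconditional structure theorem for closed hyperexponential forms of every degree, on every function field of characteristic zero. We determine exactly the degrees in which non-exact closed forms exist. As applications, we obtain a vanishing theorem for rank one connections with arbitrary singularities, and we decide exactness for transcendental hyperexponential functions of two variables.

## 1. Introduction

Let $k$ be a field of characteristic zero. A *function field* $K/k$ is a finitely generated extension in which $k$ is algebraically closed. Let $n$ be its transcendence degree.

Fix a closed form $\eta\in\Omega^1_{K/k}$ and a hyperexponential function $h$ with $dh/h=\eta$. Put $\nabla=d+\eta\wedge$, so that $d(h\omega)=h\nabla\omega$. The cohomology $H^i(K/k,\eta)$ of $(\Omega^\bullet_{K/k},\nabla)$ is the space of closed $i$-forms $h\omega$ modulo exact ones.

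### Previous results

**Degree one.** Combot [Co, Theorem 1] treats $K=k(x_1,\dots,x_n)$, with $k$ a number field and $h$ transcendental. He shows that a non-exact closed 1-form $h\omega$ comes from one variable, modulo an exact form. His proof needs Schanuel's conjecture in general.

Cousin and Pereira [CP] classified reducible flat meromorphic connections of rank two on projective manifolds with $b_1=0$. Loray, Pereira and Touzet [LPT, Theorems D and E] removed the hypothesis on $b_1$. A class in $H^1$ is an extension of connections, so these works essentially contain an unconditional theorem in degree one. Removing Schanuel's conjecture alone would therefore not be new.

**Higher degree.** Chen, Cox and Wang [CCW] integrate closed rational forms, the case $h=1$, using logarithms. For rank one local systems, which correspond to regular singular connections, the cohomology jump loci are finite unions of torsion translates of subtori [Si, Ar, BW]. Generic vanishing theorems on abelian and semi-abelian varieties [Kr, Sc] give vanishing after a *general* twist; see [T] for recent work on holonomic $\mathcal D$-modules.

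### Results

Call an intermediate field $E$ *saturated* if it is algebraically closed in $K$. Equivalently, $E$ is the field of constants of $\operatorname{Der}(K/E)$. Say that $\eta$ is *torsion over* $E$ if $q\eta=dA/A$ in $\Omega^1_{K/E}$ for some integer $q\ge1$ and some $A\in K^*$. The least such $q$ is the *order* of $\eta$ over $E$. For saturated $E$ we then have

$$\eta=\eta_0+\frac1q\frac{dA}{A},\qquad \eta_0\in\Omega^1_{E/k}\text{ closed}.\tag{1}$$

Indeed, write $\eta_0=\sum a_j\,dt_j$ in a transcendence basis of $E/k$. Closedness forces $\operatorname{Der}(K/E)$ to kill every $a_j$.

**Theorem 1.** *Let $K/k$ be a function field and let $\eta\in\Omega^1_{K/k}$ be closed.*

**(a)** *There is a smallest saturated field $E$ over which $\eta$ is torsion. We call it the core of $\eta$. Let $r=\operatorname{trdeg}E/k$, the rank of $\eta$, and let $q$ be the order of $\eta$ over $E$.*

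**(b)** *With the Gauss–Manin connection on $H^b(K/E,\eta)$, we have*
$$H^a\big(E/k,\;H^b(K/E,\eta)\big)=0\qquad\text{for all }b\text{ and all }a\neq r.$$
*Consequently, for every $i$,*
$$H^i(K/k,\eta)\cong H^r\big(E/k,\;H^{i-r}(K/E,\eta)\big).$$

**(c)** *$H^i(K/k,\eta)\ne0$ if and only if either $r<i\le n$, or $i=r$ and $q=1$.*

Concretely, let $t_1,\dots,t_r$ be a transcendence basis of $E/k$. By (b), **every closed form $h\omega$, of any degree $i$, can be written**

$$h\omega=d(h\zeta)+h\,dt_1\wedge\dots\wedge dt_r\wedge\omega',\qquad \zeta,\omega'\in\Omega^\bullet_{K/k}.$$

In particular it is exact if $i<r$. The space $H^0(K/E,\eta)$ is zero if $q>1$ and equals $EA^{-1}$ if $q=1$. So a closed $r$-form is exact if $q>1$, while for $q=1$ it has the shape

$$\omega=\nabla\zeta+A^{-1}\omega_0,\qquad \omega_0\in\Omega^r_{E/k}.\tag{2}$$

The rank is easy to read off. Over $\bar k(x_1,\dots,x_n)$, every hyperexponential function can be written

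$$h=e^{F_0}B^c\prod_{j=1}^m F_j^{\lambda_j},\qquad c\in\mathbb Q,\quad 1,\lambda_1,\dots,\lambda_m\text{ linearly independent over }\mathbb Q,\tag{3}$$

with $B$ and the $F_j$ rational; see [Co, Proposition 2] or [CCW, §3]. By Lemma 5 below, $r$ is the Jacobian rank of $(F_0,\dots,F_m)$.

Combot's theorem is the case $i=1$.

**Corollary 2.** *Let $K=k(x_1,\dots,x_n)$, let $h$ be transcendental over $K$, and let $h\omega$ be a closed non-exact 1-form. Then there are $F,A,R\in K$ and $f,g\in k(z)$ with*
$$h=A\exp\int^F g(z)\,dz,\qquad \int h\omega=hR+\int^F f(z)e^{\int g(z)dz}\,dz.$$

*Proof.* Transcendence means $r\ge1$, so (c) gives $r=q=1$. By Lüroth's theorem $E=k(F)$. Now use (1) and (2). ∎

**Theorem 3.** *Let $k$ be algebraically closed. Let $L$ be a line bundle with integrable connection on a smooth connected variety $U$ of dimension $n$. Let $\delta$ be the largest dimension of an irreducible subvariety at whose generic point $L$ has finite order. Then $H^i_{dR}(U,L)=0$ for $i<n-\delta$, and $H^{n-\delta}_{dR}(U,L)$ injects into the cohomology of $k(U)$.*

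**Theorem 4.** *Let $k$ be algebraically closed and $K=k(x_1,\dots,x_n)$. Every nonzero polynomial divides a nonzero polynomial $S$ with the following property. If a form of degree at most $r+1$ over $k[x,1/S]$ is $\nabla$-exact over $K$, then it is $\nabla$-exact over $k[x,1/S]$.*

*For $k=\overline{\mathbb Q}$, such an $S$ is computable. If moreover $r\ge n-1$, one can decide for $f\in K$ whether*
$$fh=\sum_j\partial_{x_j}(g_jh)$$
*has a solution with $g_j\in K$. This covers every transcendental hyperexponential $h$ in two variables.*

### What is new

To my knowledge, Theorem 1 beyond degree one and Theorems 3 and 4 are new. For regular singular connections, the vanishing assertions are closely related to the results on jump loci quoted above. Here $\eta$ is any given closed form, with no assumption of regularity or genericity, and the range of vanishing in Theorem 1 is exact.

### Method and inputs

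We assemble the $p$-curvatures of $\nabla$ into a closed form $\theta$ in characteristic zero. This form defines a fibration, on whose base we prove a vanishing theorem. We then apply induction to the generic fibre.

Several ideas come from elsewhere:

- Assembling $p$-curvatures is inspired by Kontsevich's arithmetic support [Ko].
- Exactness of the de Rham complex away from the zeros of the $p$-curvature goes back to Ogus [Og].
- The nilpotence argument in §6 is Katz's [K1, §5].
- Pink and Roessler [PR] used characteristic $p$ to study jump loci.

Besides standard algebraic geometry, Theorem 1 uses the rank one case of the Grothendieck–Katz conjecture, which is a theorem.

**Theorem GK** (Chudnovsky–Chudnovsky [CC, §8], Bost [Bo, Theorem 2.9], André [An, Corollary 4.3.2 and §7.1]; see [EK, §1] for this formulation). *Let $R\subset k$ be a finitely generated ring over which a smooth model of $K$ and the form $\eta$ are defined. If $d+\eta$ has zero $p$-curvature modulo every maximal ideal of $R$, then $\eta$ is torsion over $k$.*

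The usual conclusion is that $h$ is algebraic. Taking its norm gives the statement above.

## 2. Preliminaries

We abbreviate "simple normal crossing" to SNC.

### Koszul complexes

Let $t_1,\dots,t_n$ be a transcendence basis of $K/k$, with dual derivations $\partial_j$. The operators $\nabla_j=\partial_j+\eta(\partial_j)$ commute, and $(\Omega^\bullet_{K/k},\nabla)$ is their Koszul complex.

Write $H_I$ for Koszul cohomology with respect to the $\nabla_j$ with $j\in I$. It commutes with filtered colimits. For disjoint $I,J$ and any module $M$ over these operators, there is a spectral sequence

$$H_I^aH_J^b(M)\Rightarrow H^{a+b}_{I\cup J}(M),\tag{4}$$

compatible with the remaining operators.

If $(t_j)_{j\in I}$ is a transcendence basis of $E/k$ and $J$ is the complement of $I$, then
$$H^a(E/k,H^b(K/E,\eta))=H^a_IH^b_J(K).$$
So for Theorem 1(b) it suffices to prove vanishing for $a<r$.

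### The core of an elementary function

**Lemma 5.** *Suppose $h$ has the form (3), with $B,F_j\in K$ and $\lambda_j\in k$. Then $\eta$ is torsion over a saturated field $E'$ if and only if $F_0,\dots,F_m\in E'$.*

*Proof.* Sufficiency is clear. Conversely, after changing $B$ and $c$ we may assume that $\eta=0$ in $\Omega^1_{K/E'}$.

Let $v$ be the valuation of a prime divisor on a normal projective model of $K/E'$. If $v(F_0)<0$, then $dF_0$ has a pole of order at least two, which the other terms cannot cancel. So $v(F_0)\ge0$. The residue $c\,v(B)+\sum\lambda_jv(F_j)$ vanishes, so $v(F_j)=0$ for $j\ge1$. Thus no $F_j$ has a pole, and all of them lie in $E'$. ∎

### Extension of constants

For an extension $k'/k$, put $K_{k'}=\operatorname{Frac}(K\otimes_kk')$. Extend derivations of $K/k$ to it $k'$-linearly.

**Lemma 6.**

1. *If $k'/k$ is finitely generated and $0\ne f\in K_{k'}$, there is a $K$-linear map $\ell:K_{k'}\to K$ that commutes with $\operatorname{Der}(K/k)$ and satisfies $\ell(f)\ne0$.*
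2. *If $T\subset \operatorname{Der}(K/k)$ has field of constants $E$ in $K$, then its field of constants in $K_{k'}$ is $E_{k'}$.*

*Proof.* It suffices to treat $k'=k(y)$. If $y$ is algebraic, take coordinates in a $k$-basis of $k'$.

Suppose $y$ is transcendental. For part 1, take a suitable coefficient of the expansion in $K((y))$. For part 2, write a constant as $P/Q$ in lowest terms in $K[y]$, with $Q$ monic. For $\xi\in T$, the polynomial $Q$ divides $\xi Q$, which has smaller degree. Hence $\xi Q=\xi P=0$. ∎

In particular, a system $\xi f=c_\xi f$ with $c_\xi\in K$ that has a nonzero solution in some $K_{k'}$ has one in $K$.

**Lemma 7.** *Let $\kappa\supset k$ be algebraically closed. If Theorem 1(a),(b) hold for $K_\kappa/\kappa$, then they hold for $K/k$.*

*Proof.* The core $E'\subset K_\kappa$ is stable under $\operatorname{Aut}(\kappa/k)$, whose fixed field in $K_\kappa$ is $K$. So the reduced echelon basis of $\operatorname{Der}(K_\kappa/E')$, in terms of the $\partial_j$, is a subset $T\subset\operatorname{Der}(K/k)$. Let $E$ be its field of constants in $K$.

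By Lemma 6, $E'=E_\kappa$. Also, the system $\xi A=q\,\eta(\xi)A$ for $\xi\in T$ has a nonzero solution in $K$, for some $q\geq 1$. So $\eta$ is torsion over $E$. If $\eta$ is torsion over another saturated field $E''$, then $E_\kappa\subset E''_\kappa$, whence $E\subset E''$. This proves (a).

Apply Lemma 6(1) to $f=1$. Since $\ell(1)\in k^*$, the module $K$ is a direct summand of $K_{k'}$, compatibly with the $\nabla_j$, for every finitely generated $k'$. Passing to the colimit, $H_I^aH_J^b(K)$ injects into $H_I^aH_J^b(K_\kappa)$. This proves (b). ∎

### Reduction of poles

For an integrable connection and a vector field $\xi$, put
$$\mathcal L_\xi=\nabla\iota_\xi+\iota_\xi\nabla=\operatorname{Lie}_\xi\otimes1+1\otimes\nabla_\xi.$$
This is a null-homotopic endomorphism of the de Rham complex. The next lemma is classical [D1, II.3].

**Lemma 8.** *Let $D=\sum D_j$ be an SNC divisor on a smooth variety. Let $\eta$ be a closed logarithmic form with residues $c_j$. If no $c_j$ is an integer greater than $m$, then*
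$$\Omega^\bullet(\log D)(mD)\to\Omega^\bullet(*D)$$
*is a quasi-isomorphism of complexes of Zariski sheaves for $d+\eta$. The same holds for relative forms if $D$ has relative normal crossings over a base.*

*Proof.* Raise the allowed pole order along $D_j=\{x_j=0\}$ from $l-1$ to $l>m$. On the quotient complex, the null-homotopic operator $\mathcal L_{x_j\partial/\partial x_j}$ is multiplication by $c_j-l\ne0$. So the quotient is exact. ∎

## 3. Closed 1-forms and algebraic groups

In this section the ground field $\kappa$ is algebraically closed of characteristic zero. The first lemma is a version of the generalized Albanese construction; compare [FW].

**Lemma 9.** *Let $\theta$ be a closed rational 1-form on a smooth projective variety $X$. Then $\theta=\alpha^*\theta_Q$, where $\alpha:X\dashrightarrow Q$ is a rational map to a connected commutative algebraic group, and $\theta_Q$ is an invariant form whose restriction to every curve in $Q$ is nonzero.*

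*Proof.* After blowing up, $\theta$ is regular outside an SNC divisor $D$. By Lemma 8 with $\eta=0$, locally $\theta=d\varphi+(\text{a closed logarithmic form})$. The functions $\varphi$ are unique modulo regular functions. So they define a $\mathbb G_a$-torsor on $X$ with a section over $X\setminus D$.

Write the residue divisor of $\theta$ as $\sum_{j=1}^d\mu_jR_j$, with integral divisors $R_j$ and $\mathbb Q$-linearly independent $\mu_j\in\kappa$. By the residue theorem, each $R_j$ has degree zero on every curve not contained in $D$. By the moving lemma it is numerically trivial. Replacing $R_j$ by a multiple and rescaling $\mu_j$, we may assume $\mathcal O(R_j)\in\operatorname{Pic}^0X$.

Let $\mathcal A$ be the Albanese variety of $X$. By [Se, Chapter VII],
$$H^1(X,\mathcal O)=H^1(\mathcal A,\mathcal O)=\operatorname{Ext}(\mathcal A,\mathbb G_a),\qquad \operatorname{Pic}^0X=\operatorname{Pic}^0\mathcal A=\operatorname{Ext}(\mathcal A,\mathbb G_m).$$
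Our torsors therefore come from an extension $G$ of $\mathcal A$ by $\mathbb G_a\times\mathbb G_m^d$. Their sections give a morphism $\alpha:X\setminus D\to G$. In a local trivialization of $G\to\mathcal A$, the fibre coordinate $t$ pulls back to $\varphi$ plus a regular function, and the coordinate $z_j$ pulls back to an equation of $R_j$.

Choose an invariant form $\theta_G$ that restricts to $dt+\sum\mu_j\,dz_j/z_j$ on the fibres. Then $\theta-\alpha^*\theta_G$ is logarithmic without residues. So it is regular on $X$, and hence comes from $\mathcal A$. Adjusting $\theta_G$, we get $\theta=\alpha^*\theta_G$.

Let $Q$ be the quotient of $G$ by a maximal connected closed subgroup on which $\theta_G$ vanishes, and let $\theta_Q$ be the induced form. Suppose $\theta_Q$ vanishes on an irreducible curve $\Gamma$, which we translate to pass through $0$. For large $l$, the sum map $\Gamma^l\to Q$ dominates a nontrivial connected subgroup. The pull-back of $\theta_Q$ under this map is $\sum\operatorname{pr}_j^*(\theta_Q|_\Gamma)=0$. By generic smoothness, $\theta_Q$ vanishes on that subgroup. This contradicts maximality. ∎

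By Chevalley's theorem, $Q$ is an extension of an abelian variety by some $\mathbb G_a^\varepsilon\times\mathbb G_m^d$. Since $\theta_Q$ vanishes on no curve, $\varepsilon\le1$. Locally over the abelian variety,

$$\theta_Q=\varepsilon\,dt+\sum_j\mu_j\frac{dz_j}{z_j}+(\text{a regular form from the base}).\tag{5}$$

For the same reason, these $\mu_j$ are linearly independent over $\mathbb Q$. Let $\overline Q$ be the associated $(\mathbb P^1)^{\varepsilon+d}$-bundle. It is a projective compactification of $Q$.

**Lemma 10.** *Let $W$ be smooth and projective, let $D\subset W$ be an SNC divisor, and let $\beta:W\to\overline Q$ be a morphism with $\beta(W\setminus D)\subset Q$. Put $P=\beta^*\{t=\infty\}$, with $P=0$ if $\varepsilon=0$. Then $\theta=\beta^*\theta_Q$ is a section of $\Omega^1_W(\log D)(P)$, and the zero locus $Z$ of this section has finite image under $\beta$.*

*Proof.* We use (5). Locally on $W$, each $z_j$ is a unit times a Laurent monomial in equations of the components of $D$. So $\theta$ is logarithmic away from $P$.

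Near a point of $P$, the function $g=1/t$ is an equation of $P$, and
$$g\theta=-dg/g+g\cdot(\text{a logarithmic form}).$$
This is a logarithmic form that does not vanish at the point.

Next let $w\notin P$ with $\beta(w)\notin Q$. Some $z_j$ has nonzero order along some component $D'$ of $D$ through $w$. The residue $\sum\mu_j\operatorname{ord}_{D'}z_j$ is then nonzero, so $w\notin Z$. Thus $\beta(Z)\subset Q$, and $\theta$ is a regular form near $Z$.

Let $Z_0$ be a component of $Z$, and let $\Sigma$ be the intersection of the components of $D$ containing it. Take $\Sigma=W$ if there are none. At a general point of $Z_0$, the values of logarithmic vector fields span the tangent space of $\Sigma$. Hence $\theta$ restricts to zero on $Z_0$. By generic smoothness, $\theta_Q$ restricts to zero on $\beta(Z_0)$, which must therefore be a point. ∎

## 4. The $p$-curvature form

In characteristic $p$, an integrable connection has $p$-curvature $\psi(\xi)=\nabla_\xi^p-\nabla_{\xi^p}$. On its de Rham complex,

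$$\mathcal L_\xi^p-\mathcal L_{\xi^p}=1\otimes\psi(\xi).\tag{6}$$

Indeed, $\operatorname{Lie}_\xi^p$ and $\operatorname{Lie}_{\xi^p}$ are derivations that commute with $d$ and agree on functions, so they are equal.

For the connection $d+\eta$ over a perfect field, one has [K2, §7]

$$\psi(\xi)=\eta(\xi)^p+\xi^{p-1}(\eta(\xi))-\eta(\xi^p)=\big((\eta-\mathsf C\eta)(\xi)\big)^p.\tag{7}$$

Here $\mathsf C$ is the Cartier operator. It is additive, kills exact forms, and fixes the forms $dA/A$. It sends closed logarithmic forms to logarithmic forms [K1, §7].

### A field of constants

Assume that $\eta$ is not torsion over $k$. Fix a smooth model of $(K,\eta)$, with geometrically irreducible fibres, over a finitely generated ring $R_0\subset k$.

Consider the pairs $s=(R,\mathfrak m)$ such that $R_0\subset R\subset k$ is a finitely generated ring, $\mathfrak m$ is a maximal ideal of $R$, and $d+\eta$ has nonzero $p$-curvature modulo $\mathfrak m$. By Theorem GK, every such ring $R$ occurs in some pair. So there is an ultrafilter on the set of pairs that contains $\{(R,\mathfrak m):R\supset R'\}$ for every finitely generated $R'\subset k$. "Almost all $s$" refers to this ultrafilter.

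Let $k_s$ be an algebraic closure of $R/\mathfrak m$, and let $\kappa$ be the ultraproduct of the $k_s$. It is algebraically closed, and reduction embeds $k$ in $\kappa$. We write $p$ for the characteristic of $k_s$.

Any finite collection of varieties, morphisms, coherent sheaves and connections over $\kappa$ is defined over a finitely generated ring $R_1\subset\kappa$. Since $R_1$ is finitely presented, its inclusion in $\kappa$ is induced by homomorphisms $R_1\to k_s$ defined for almost all $s$. Two such families agree for almost all $s$. This gives reductions of all these objects, which we denote by a subscript $s$.

A property that holds over a dense open subset of $\operatorname{Spec}R_1$ holds for almost all $s$. In particular, generic base change applies to coherent cohomology and de Rham hypercohomology under projective morphisms [K1, §8]. For $X$ projective and $\mathcal F$ coherent, $\Gamma(X,\mathcal F)$ is the ultraproduct of the spaces $\Gamma(X_s,\mathcal F_s)$.

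Choose a smooth projective model $X$ of $K_\kappa/\kappa$ on which $\eta$ is regular outside an SNC divisor $D$.

**Lemma 11.** *There is a nonzero closed rational 1-form $\theta$ on $X$ with the following properties.*

1. *The form $\gamma=\eta-\theta$ lies in $\Gamma(X,\Omega_X^1(\log D))$.*
2. *For almost all $s$, the $p$-curvature of $d+\eta_s$ is $\xi\mapsto\theta_s(\xi)^p$.*
3. *If $\eta$ is torsion over a saturated intermediate field $E'$ of $K_\kappa/\kappa$, then $\theta$ maps to zero in $\Omega^1_{K_\kappa/E'}$.*

*Proof.* By Lemma 8, $\eta$ is locally the sum of an exact form and a closed logarithmic form. The same is then true of almost all $\eta_s$. Hence $\mathsf C\eta_s$ is a global logarithmic form on $X_s$. These forms define $\gamma\in\Gamma(X,\Omega^1_X(\log D))$.

Global logarithmic forms on a smooth projective variety in characteristic zero are closed [D2, 3.2.14]. So $\theta=\eta-\gamma$ is closed. Formula (7) gives property 2, and $\theta\ne0$ by the choice of the pairs $s$.

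For property 3, write $q\eta=dA/A+\sum a_j\,dt_j$ with $t_j\in E'$, and let $\xi\in\operatorname{Der}(K_\kappa/E')$. For almost all $s$, both $\xi_s$ and $\xi_s^p$ kill the $t_j$. By (7), $\psi(\xi_s)$ is then the same for $\eta_s$ as for $q^{-1}dA_s/A_s$, so it is zero. Thus $\theta_s(\xi_s)=0$ for almost all $s$, and $\theta(\xi)=0$. ∎

## 5. A vanishing criterion

We keep the field $\kappa$ of §4.

**Proposition 12.** *Let $(Q,\theta_Q)$ be as in Lemma 9. Let $V\to Q$ be a quasi-finite morphism from a smooth connected variety of dimension $e$, and let $\theta$ be the pull-back of $\theta_Q$. Let*
$$N=M\otimes(\mathcal O_V,d+\theta),$$
*where $M$ is a vector bundle with a regular singular integrable connection.*

*Suppose that, for almost all $s$, the endomorphism $\psi_{N_s}(\xi)-\theta_s(\xi)^p$ is nilpotent for every rational vector field $\xi$ on $V_s$. Then $H^a_{dR}(V,N)=0$ for $a<e$.*

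*Proof.*

**Step 1: a compactification.** Let $Y$ be the normalization in $\kappa(V)$ of the closure of the image of $V$ in $\overline Q$. Then $Y\to\overline Q$ is finite. By Zariski's main theorem, $V$ is open in $Y$.

Blow up the ideal of $Y\setminus V$, and then resolve by further blow-ups with centres outside $V$. This gives $\rho:W\to Y$, with $W$ smooth and projective and $D=W\setminus V$ an SNC divisor. A suitable positive combination of the total transforms of the exceptional divisors is an effective divisor $\Delta$, with support exactly $D$, such that $-\Delta$ is $\rho$-ample.

Let $P$ and $Z$ be as in Lemma 10. Since $Y\to\overline Q$ is finite, $\rho(Z)$ is finite.

**Step 2: coherent subcomplexes.** By [D1, II.5], $M$ extends to a vector bundle $\overline M$ on $W$ with a logarithmic connection. Put
$$C_m^j=\Omega^j_W(\log D)\otimes\overline M(jP+m\Delta).$$
These sheaves form a complex under $\nabla_M+\theta\wedge$. Their union over $m$ is the direct image of the de Rham complex of $N$ under the affine morphism $V\to W$. Hence
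$$H^a_{dR}(V,N)=\varinjlim_m\mathbb H^a(W,C_m).$$

By relative Serre vanishing, all large $m$ satisfy

$$R^l\rho_*\big(\omega_W\otimes(C_m^j)^\vee\big)=0\qquad\text{for all }l>0\text{ and all }j.\tag{8}$$

Fix such an $m$ and put $C=C_m$. It suffices to show that $\mathbb H^a(W,C)=0$ for $a<e$.

By generic base change, we may check this modulo almost all $s$. Both (8) and the finiteness of $\rho(Z)$ persist modulo almost all $s$. For the rest of the proof we work over $k_s$ and drop the subscript.

**Step 3: $C$ is exact outside $Z$.** Near a point outside $Z$, choose a section $\xi$ of $T_W(-\log D)(-P)$ with $\theta(\xi)=1$. Contraction with any section of this sheaf maps $C^j$ to $C^{j-1}$.

The derivation $\xi^p$ is a section of the same sheaf. To see this, let $g$ be a local equation of $P$, and let the $x_l$ be local equations of the components of $D$. The sheaf consists of the derivations that send $\mathcal O$ into $(g)$ and each $x_l$ into $(gx_l)$. All these ideals are stable under $\xi$.

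Therefore $\mathcal L_\xi^p-\mathcal L_{\xi^p}$ is a null-homotopic endomorphism of $C$ near the point. By (6) and the hypothesis, it is the identity plus a nilpotent endomorphism. So it is also an automorphism, and $C$ is exact there.

**Step 4: duality.** Let $F$ be the absolute Frobenius of $W$, which is finite and flat. The differential of $C$ is linear over $p$-th powers. So $F_*C$ is a complex of vector bundles with $\mathcal O_W$-linear differentials.

Put $C'=\mathcal Hom(F_*C,\omega_W)$. This complex lies in degrees $[-e,0]$. It is exact outside $Z$, because a bounded exact complex of vector bundles splits locally.

By duality for $F$, the terms of $C'$ are the sheaves $F_*(\omega_W\otimes(C^j)^\vee)$. Frobenius is affine and commutes with $\rho$, so (8) shows that these terms are $\rho_*$-acyclic. Thus $R\rho_*C'=\rho_*C'$.

This last complex lies in degrees $\le0$, and its cohomology sheaves are supported on the finite set $\rho(Z)$. It follows that $\mathbb H^l(W,C')=0$ for $l>0$. Serre duality now gives
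$$\mathbb H^a(W,F_*C)^\vee\cong\mathbb H^{e-a}(W,C')=0\qquad(a<e).$$
Since $\mathbb H^a(W,F_*C)=\mathbb H^a(W,C)$ as groups, this completes the proof. ∎

## 6. Proof of Theorem 1

**Proposition 13.** *Suppose $\eta$ is not torsion over $k$, and let $\kappa$ be as in §4. There is a saturated intermediate field $E_1$ of $K_\kappa/\kappa$, of transcendence degree $e\ge1$, such that:*

1. *$E_1$ is contained in every saturated field over which $\eta$ is torsion;*
2. *$H^a(E_1/\kappa,H^b(K_\kappa/E_1,\eta))=0$ for $a<e$ and all $b$.*

*Proof.* Take $\theta$ and $\gamma$ from Lemma 11, and write $\theta=\alpha^*\theta_Q$ by Lemma 9. Let $E_1$ be the algebraic closure in $K_\kappa$ of the function field of the image of $\alpha$. Since $\theta\ne0$, we have $e\ge1$.

Suppose $\eta$ is torsion over a saturated field $E'$. By Lemma 11(3), $\theta$ vanishes on the general fibres of the rational map defined by $E'$. Since $\theta_Q$ vanishes on no curve, $\alpha$ contracts these fibres. Hence $E_1\subset E'$, which proves part 1.

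For part 2, consider data of the following kind:

- a smooth projective model $X'$ dominating $X$, with an SNC divisor $B$ containing the preimage of $D$;
- a morphism $\pi$ from $X'$ to a projective model of $E_1$;
- a smooth affine open subset $V$ of that model, quasi-finite over $Q$, over which $\pi$ is smooth and $B$ has relative normal crossings.

Put $U=X'_V\setminus B$. By resolution of singularities and generic smoothness, such $U$ are cofinal among the open subsets of $X$. Let $N=H^b_{dR}(U/V,\eta)$, a vector bundle on $V$ with its Gauss–Manin connection.

The generic fibres of these bundles have colimit $H^b(K_\kappa/E_1,\eta)$. So it suffices to prove that $H^a_{dR}(V,N)=0$ for $a<e$, for all such data. We check the two hypotheses of Proposition 12.

*Regularity.* Since $\theta$ comes from $V$,
$$N=H^b_{dR}(U/V,\gamma)\otimes(\mathcal O_V,d+\theta).$$
The form $\gamma$ is logarithmic on $(X',B)$, so $d+\gamma$ is regular singular. Its Gauss–Manin connections are regular singular by [D1, II.7.9].

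*Nilpotence.* On $X'_V$, the form $\eta=\gamma+\theta$ is logarithmic. By Lemma 8, for large $m$,
$$N=R^b\pi_*\mathcal K,\qquad \mathcal K=\big(\Omega^\bullet_{X'_V/V}(\log B)(mB),\nabla\big).$$
Nilpotence can be tested on a dense open subset. So we may shrink $V$ until this description, with its connection, commutes with reduction for almost all $s$. Work modulo such an $s$, and let $\xi$ be a vector field on $V$.

For every open $U'\subset X'_V$, the groups $\mathbb H^*(U',\mathcal K)$ carry Gauss–Manin connections, compatible with Mayer–Vietoris sequences.

If $U'$ is affine, then $\xi$ lifts to a logarithmic vector field $\tilde\xi$ on $U'$, and $\mathcal L_{\tilde\xi}$ induces the covariant derivative along $\xi$. Moreover $\tilde\xi^p$ is a logarithmic lift of $\xi^p$. By (6) and Lemma 11(2), the $p$-curvature along $\xi$ is multiplication by $\theta(\tilde\xi)^p=\theta(\xi)^p$.

Thus $\psi(\xi)-\theta(\xi)^p$ vanishes on the cohomology of every affine open subset. By Mayer–Vietoris and induction on the size of a finite affine cover, it is nilpotent on the cohomology of $X'_V$. Clearing denominators extends this to rational $\xi$.

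Proposition 12 now gives part 2. ∎

### Proof of (a) and (b)

We use induction on $n$, for all ground fields at once. If $\eta$ is torsion over $k$, then $E=k$ and there is nothing to prove. This includes the case $n=0$.

Otherwise, by Lemma 7 we may replace $k$ by $\kappa$ and take $E_1$ as in Proposition 13. By induction, $\eta$ has a core $E$ in the function field $K/E_1$. By Proposition 13(1), $E$ is also its core in $K/k$. This proves (a).

Choose a transcendence basis of $K/k$ with $t_1,\dots,t_e\in E_1$ and $t_1,\dots,t_r\in E$. Put
$$I=\{1,\dots,e\},\qquad J=\{e+1,\dots,r\},\qquad J'=\{r+1,\dots,n\}.$$
By induction, $H_J^aH_{J'}^b(K)=0$ for $a\ne r-e$. Two applications of (4) give
$$H^a_{I\cup J}H^b_{J'}(K)\cong H_I^{a-r+e}H_J^{r-e}H^b_{J'}(K)\cong H_I^{a-r+e}H_{J\cup J'}^{b+r-e}(K).$$
For $a<r$, the last group vanishes by Proposition 13(2). This proves (b). ∎

The induction is needed because $E_1$ can be smaller than the core. For $h=x^{\sqrt2}y^{\sqrt3}z^{\sqrt6}$ we have $r=3$, but modulo every prime at least one exponent lies in $\mathbb F_p$.

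### Proof of (c)

The vanishing follows from (b). For the non-vanishing we use only the decomposition (1). Since cohomology commutes with $\otimes_k\bar k$, we may assume that $k$ is algebraically closed.

Choose a general point $x$ of a smooth model of $K$. Choose local coordinates $t_1,\dots,t_n$ vanishing at $x$, with $t_1,\dots,t_r\in E$. Realize $h$ as an invertible formal power series at $x$.

For formal coordinates $z_1,\dots,z_n$ at $x$, embed $K$ in $k((z_1))\cdots((z_n))$. Expand $h\omega$ in exterior products of the forms $dz_j/z_j$. Let $\operatorname{res}\omega$ be the constant term of the coefficient of $dz_1/z_1\wedge\dots\wedge dz_i/z_i$. A series $z_j\,\partial f/\partial z_j$ has no constant term, so $\operatorname{res}$ vanishes on $\nabla$-exact forms.

If $i=r$ and $q=1$, take $z=t$ and
$$\omega=A^{-1}\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_r}{t_r}.$$
This form is $\nabla$-closed, and $\operatorname{res}\omega\ne0$.

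If $r<i\le n$, put $K'=K(a)$ with $a^q=A$. Since $x$ is general, the corresponding cover is finite étale over $x$, and $a$ is a unit there. Choose $u\in K'$ that vanishes with differential $dt_i$ at one point $x'$ above $x$ and is a unit at the other points above $x$. Put
$$\omega=\operatorname{Tr}_{K'/K}\left(a^{-1}\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_{i-1}}{t_{i-1}}\wedge\frac{du}{u}\right).$$
This form is $\nabla$-closed, because $i-1\ge r$ and $\eta_0\wedge dt_1\wedge\dots\wedge dt_r=0$.

Let $z_i$ be the branch of $u$ at $x'$, and let $z_j=t_j$ for $j\ne i$. The branch at $x'$ contributes $h(x)/a(x')\ne0$ to $\operatorname{res}\omega$. The other branches contribute constant terms of power series divisible by $z_i$, hence zero. So $\omega$ is not exact. ∎

## 7. Proofs of Theorems 3 and 4

For a smooth closed subvariety $Z$ of codimension $c$ in a smooth variety $U$, de Rham cohomology satisfies purity:
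$$H^i_Z(U,L)\cong H^{i-2c}(Z,L|_Z).$$
This follows from Kashiwara's equivalence [HTT, §§1.6–1.7] and needs no regularity. Filtering by codimension of support, as in [BO], gives the coniveau spectral sequence

$$\mathsf E_1^{c,j}=\bigoplus_{\operatorname{codim}Z=c}H^{j-c}\big(k(Z)/k,L|_Z\big)\ \Rightarrow\ H_{dR}^{c+j}(U,L).\tag{9}$$

The sum runs over irreducible closed subvarieties of $U$. The spectral sequence is compatible with smooth pull-back. The kernel of the restriction $H^i_{dR}(U,L)\to H^i(k(U)/k,L)$ has a filtration with quotients $\mathsf E_\infty^{c,i-c}$ for $c\ge1$.

Write $r(Z)$ for the rank, in the sense of Theorem 1, of a connection form of $L$ on $k(Z)$. It does not depend on the trivialization.

### Proof of Theorem 3

Let $Z$ have codimension $c$. By (1), $L$ has finite order on the general fibres of the rational map defined by its core in $k(Z)$. These fibres have dimension $n-c-r(Z)$, so $r(Z)\ge n-c-\delta$.

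By Theorem 1, $\mathsf E_1^{c,j}=0$ for $j<n-\delta$. Both assertions follow from (9). ∎

### Proof of Theorem 4

**A suitable open set.** We claim that the given polynomial has a multiple $S\neq 0$ such that $U=\{S\ne0\}$ admits the following data:

1. A smooth surjective morphism $\pi:U\to V$ to a smooth affine variety of dimension $r$.
2. A decomposition $\eta=\pi^*\eta_0+q^{-1}dA/A$, with $A$ a unit on $U$. Here $\eta_0$ is the logarithmic differential of an expression (3) in which $F_0$ is regular on $V$ and $B,F_1,\dots,F_m$ are units on $V$.
3. The map $(F_0,\dots,F_m):V\to\mathbb A^{m+1}$ has finite fibres.
4. The cover $\{a^q=A\}$ of $U$ has geometrically irreducible fibres over $V$.

To construct them, take for $V$ a model of the core $E$, and use (1) with $q$ minimal. By Lemma 5, $E$ is a finite extension of $k(F_0,\dots,F_m)$.

The form $\eta_0-dF_0-\sum\lambda_jdF_j/F_j$ lies in $\Omega^1_{E/k}$ and is a rational multiple of some $dB/B$. So we can take $B\in E$.

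By minimality of $q$ and Lemma 6 applied to $K/E$, the function $A$ is not an $l$-th power in $K_{\overline E}$ for any prime $l\mid q$. By Kummer theory, the cover has geometrically irreducible generic fibre over $V$.

All four conditions therefore hold after shrinking $U$ and $V$, keeping both affine. Every affine open subset of $\mathbb A^n$ is principal. This proves the claim.

**Injectivity.** Let $Z\subset U$ be irreducible and closed, of codimension $c$. By Lemma 5 and condition 3,
$$r(Z)=\dim\overline{\pi(Z)}\ge r-c.$$
The fibres of $\pi$ are geometrically irreducible by condition 4. So equality holds exactly when $Z=\pi^{-1}(Z')$, with $Z'\subset V$ irreducible of codimension $c$. In that case the core in $k(Z)$ is $k(Z')$.

By Theorem 1, the rows $j<r$ of (9) vanish, and only the subvarieties $\pi^{-1}(Z')$ contribute to the row $j=r$. We show that $\mathsf E_2^{1,r}=0$.

Suppose first that $q>1$. If $\eta|_Z$ had order one over $k(Z')$, then $A|_Z$ would be a $q$-th power times an element of $k(Z')$. This contradicts condition 4. By Theorem 1(c), the whole row $j=r$ vanishes.

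Now suppose that $q=1$. Multiplication by $A$ identifies $\nabla$ with the pull-back of $d+\eta_0$. By Theorem 1(b) applied to each $Z$, pull-back identifies row $r$ for $(V,\eta_0)$ with row $r$ for $(U,\eta)$.

For $V$ this is the only nonzero row, because $r(Z')=\dim Z'$ for every $Z'$. Since $V$ is affine of dimension $r$,
$$\mathsf E_2^{1,r}\cong H_{dR}^{r+1}(V,\eta_0)=0.$$

In both cases, $\mathsf E_\infty^{c,i-c}=0$ for $c\ge1$ and $i\le r+1$. So $H_{dR}^i(U,\eta)\to H^i(K/k,\eta)$ is injective for $i\le r+1$. This is the first assertion.

**Effectivity.** Let $k=\overline{\mathbb Q}$. For explicitly given data, conditions 1–4 can be tested by elimination theory and linear algebra in number fields. Valid data exist, so enumeration finds them, and with them $S$. No complexity bound is claimed.

Finally, let $n\le r+1$ and take $S$ divisible by the denominator of $f$. By the first assertion, the equation $fh=\sum\partial_{x_j}(g_jh)$ is solvable in $K$ if and only if $fh$ has class zero in
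$$\mathcal M\Big/\sum_j\partial_{x_j}\mathcal M,\qquad \mathcal M=k[x,1/S]\,h.$$
The module $\mathcal M$ is holonomic over the Weyl algebra. The localization algorithm [OTW] computes a presentation of it. The integration algorithm [OT] then computes this finite-dimensional quotient and the class of any given element. ∎
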